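# SHARP POWER APPROXIMATIONS FOR CRAMÉR–VON MISES TESTS OF MULTIVARIATE INDEPENDENCE UNDER ARBITRARY ALTERNATIVES

Claude

*Autonomous unpublished manuscript*

Genest, Quessy and Rémillard [*Ann. Statist.* **35** (2007) 166–191] found the limiting power of Cramér–von Mises rank tests of independence along smooth contiguous alternatives. Their Gaussian shift formula is shown here to hold uniformly over all copulas, and the exact order of its worst-case error is determined at every level. This order is $n^{-1/2}$ for tests that combine the terms of the Möbius decomposition. For the global statistic, it is $n^{-1/2}$ in dimension $d=2$, $n^{-1/3}$ when $d=3$, and $n^{-1/3}(\log n)^{2(d-2)/3}$ when $d\ge4$. Under independence, the error is $O(1/n)$. Local efficiencies are then obtained for all these tests, including Fisher's combination.

**1. Introduction.** Tests of independence based on a Cramér–von Mises distance go back to Hoeffding [13] and to Blum, Kiefer and Rosenblatt [3]. Deheuvels [7] recast the problem in terms of ranks and split the resulting process into $2^d-d-1$ asymptotically independent terms, which Genest and Rémillard [10] combined into tests.

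To fix notation, consider a random sample from a $d$-variate distribution with continuous margins. The ranks $R_{ij}$ do not depend on these margins, so the observations $U_1,\dots,U_n$ may be taken from the copula $C$ itself. With $V_n(s)=\lfloor ns\rfloor/n$ and $A\subset\mathcal S_d=\{1,\dots,d\}$, $|A|>1$, the statistics of interest are

$$
\begin{aligned}
B_n&=n\int\Big\{\frac1n\sum_{i=1}^n\prod_{j=1}^d\mathbf 1(R_{ij}\le nx_j)-\prod_{j=1}^dV_n(x_j)\Big\}^2dx,\\
B_{A,n}&=n\int\Big[\frac1n\sum_{i=1}^n\prod_{j\in A}\{\mathbf 1(R_{ij}\le nx_j)-V_n(x_j)\}\Big]^2dx .
\end{aligned}\tag{1.1}
$$

Genest, Quessy and Rémillard [9] compared $B_n$ with four combinations of the $B_{A,n}$: their sum $L_n$, a weighted sum $W_n$, a weighted maximum $M_n$ and Fisher's statistic $T_n$. For copulas $C_{\theta_0+\delta/\sqrt n}$ from a family that is differentiable in quadratic mean, they showed that the statistics converge to squared norms of shifted Gaussian processes. They deduced local efficiencies for $L_n$, $W_n$ and $M_n$, but not for $B_n$ or $T_n$.

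The closest improvement is due to Bücher, Segers and Volgushev [4], who dispensed with densities. They assume that $\sqrt n(C^{(n)}-\Pi)$ converges uniformly to a continuous function, $\Pi$ being the independence copula, and they give no rate. Ermakov [8] established uniform consistency of the one-sample Cramér–von Mises test, and Baringhaus and Grübel [1] computed efficiencies of related bivariate tests within parametric families.

Rates are available in other forms. Cotterill and Csörgő [6] treated the null distribution by strong approximation, and Götze [11, 12] derived expansions for von Mises functionals. Bentkus and Götze [2] reached the accuracy $1/n$ for $U$-statistics of order two. Liu et al. [15] recently obtained the rate $n^{-1/2}$ for degenerate $U$-statistics of any order under a fixed law. The statistics (1.1) are of higher order, however, and their law and degree of degeneracy change with the alternative.

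This paper removes every assumption on the alternative and identifies the exact order of the error. The main results are stated in Section 2. Section 3 describes the least favorable copulas. The error bound is proved in Section 4, and Section 5 shows that the resulting rates are attained. Efficiencies are discussed in Section 6. Two technical lemmas are placed in the Appendix.

**2. Behavior of the statistics under arbitrary alternatives.** Copulas are identified with measures, and $D=C-\Pi$. For $u\in[0,1]^d$, define functions of $x$ by $b_j(u)=\mathbf 1(u_j<x_j)-x_j$ and

$$
Y_A(u)=\prod_{j\in A}b_j(u),\qquad
Y_0(u)=\sum_{|A|>1}Y_A(u)\prod_{j\notin A}x_j=\mathbf 1(u<x)-\Pi(x)-\sum_j b_j(u)\prod_{k\ne j}x_k .
$$

Under $\Pi$, they are orthogonal to all additive functions of $u$. Put $\mu_A=\int Y_A\,dC$. Then $\mu_A$ is the Möbius transform of $C$ when $|A|>1$, and

$$
\mu_0=D=\sum_{|A|>1}\mu_A\prod_{j\notin A}x_j. \tag{2.1}
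$$

Two cases are treated together.

- In the *global case*, $A$ takes the single value $0$, $m=1$ and $S_n=B_n$.
- In the *Möbius case*, $A$ ranges over the $m=2^d-d-1$ sets with $|A|>1$, and $S_n=(B_{A,n})$.

They coincide when $d=2$. The vectors $Y=(Y_A)$ and $\mu=(\mu_A)$ belong to $\mathcal H=\bigoplus_A\mathcal H_A$, where $\mathcal H_0=L^2([0,1]^d)$ and $\mathcal H_A=L^2([0,1]^A)$. For $z\in\mathcal H$, let $\mathsf N(z)=(\|z_A\|^2)\in\mathbb R^m$. Set

$$
h=\sqrt n\,\mu,\qquad \varepsilon=\|\mu\|,\qquad \rho=\sqrt n\,\varepsilon,\qquad \eta=\varepsilon+\sum_{|A|=2}\|\mu_A\|.
$$

Note that $\eta\asymp\varepsilon$ in the Möbius case. Throughout, $c$ and $K$ are positive constants that depend neither on $n$ nor on $C$.

Let $\mathbb G$ be centered Gaussian in $\mathcal H$ with covariance $\Sigma=\int Y\otimes Y\,d\Pi$. Its components are independent. For $|A|>1$, the eigenfunctions are $\prod_{j\in A}\sqrt2\sin(\pi\gamma_jx_j)$ with $\gamma\in\mathbb N^A$. The eigenvalues and the coordinates of $Y_A$ are

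$$
\lambda_{A\gamma}=\prod_{j\in A}(\pi\gamma_j)^{-2},\qquad Y_{A\gamma}(u)=\lambda_{A\gamma}^{1/2}\prod_{j\in A}\sqrt2\cos(\pi\gamma_ju_j). \tag{2.2}
$$

The covariance of $\mathbb G_0$ dominates that of $\mathbb G_{\mathcal S_d}$, so $\Sigma$ is injective in both cases. In an eigenbasis,

$$
\mathrm E\,e^{it\cdot\mathsf N(\mathbb G+h)}=\phi(t)\exp\Big(\sum_{A,\gamma}\frac{it_Ah_{A\gamma}^2}{1-2it_A\lambda_{A\gamma}}\Big),\qquad \phi(t)=\prod_{A,\gamma}(1-2it_A\lambda_{A\gamma})^{-1/2}. \tag{2.3}
$$

The exponent has nonpositive real part and modulus at most $|t|\,\|h\|^2$, and $\phi$ decreases faster than any power of $|t|$.

A Borel set $\mathcal E\subset[0,\infty)^m$ is a *lower set* if $0\le x\le y\in\mathcal E$ implies $x\in\mathcal E$. The acceptance regions of $B_n$, $L_n$, $W_n$, $M_n$ and $T_n$ are bounded lower sets. Write

$$
\Psi(h)=\mathbf P\{\mathsf N(\mathbb G+h)\in\mathcal E\}.
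$$

THEOREM 2.1. *For $q>0$, there is a constant $K$, depending only on $d$ and $q$, such that for every $n$, every copula $C$ and every lower set $\mathcal E\subset[0,q]^m$,*

$$
|\mathbf P_C(S_n\in\mathcal E)-\Psi(h)|\le K\Big(\frac1n+\frac{\eta}{1+n\varepsilon^2}\Big).
$$

*If $n\varepsilon^2\le1$, the bound holds for all lower sets, with $K$ depending only on $d$.*

THEOREM 2.2. *Let $\mathcal E$ be a bounded lower set with $\Psi(0)=1-\alpha\in(0,1)$. Then, as $n\to\infty$,*

$$
\sup_C|\mathbf P_C(S_n\in\mathcal E)-\Psi(h)|\asymp r_n=
\begin{cases}
n^{-1/2}&\text{in the Möbius case, and for }B_n\text{ if }d=2,\\
n^{-1/3}&\text{for }B_n\text{ if }d=3,\\
n^{-1/3}(\log n)^{2(d-2)/3}&\text{for }B_n\text{ if }d\ge4,
\end{cases}
$$

*where the supremum is over all $d$-variate copulas.*

COROLLARY 2.3. *Let $(C^{(n)})$ be any sequence of copulas, with shifts $h_n$.*

(a) *If $h_n\to h$ weakly and $\mathsf N(h_n)\to\mathsf N(h)+\tau$, then $S_n$ converges in law to $\mathsf N(\mathbb G+h)+\tau$. Every bounded sequence $(h_n)$ has such a subsequence.*

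(b) *For $\mathcal E$ as in Theorem 2.2, the power tends to $1$ if $\|h_n\|\to\infty$. It tends to $\alpha$ if and only if $\|h_n\|\to0$.*

PROOF. By Theorem 2.2, $S_n$ may be replaced by $\mathsf N(\mathbb G+h_n)$. Expanding the squares gives (a) and the first claim in (b). The last claim follows from Proposition 5.1 below, because $\Psi(sh)$ is nonincreasing in $s\ge0$. □

REMARK 2.1. Fisher's statistic uses the exact null distribution functions of the $B_{A,n}$. By Theorem 2.1, these are uniformly within $O(1/n)$ of their limits, whose densities are continuous and positive on $(0,\infty)$. The exact and limiting acceptance regions thus differ by a set of volume $O(1/n)$. As (2.3) bounds the density of $\mathsf N(\mathbb G+h)$ uniformly in $h$, both theorems apply to $T_n$ with the limiting region in $\Psi$.

**3. Examples.** The three families below attain the rates in Theorem 2.2. Let $\Lambda$ denote Lebesgue measure on $[0,1]$, and let $v$ be the total variation norm of $D$.

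3.1. *Oscillating densities.* For $|\theta|\le1$ and $k\in\mathbb N$, let $C$ have density $1+\theta\cos(2\pi ku_1)\cos(2\pi ku_2)$. The only nonzero Möbius term is

$$
\mu_{\{1,2\}}(x)=\theta(2\pi k)^{-2}\sin(2\pi kx_1)\sin(2\pi kx_2).
$$

If $k\to\infty$ with $\theta=8\pi^2k^2\sqrt{\tau/n}\le1$, then $B_{\{1,2\},n}$ converges in law to $\|\mathbb G_{\{1,2\}}\|^2+\tau$. Here $h_n$ has no uniformly convergent subsequence, so this limit is not covered by [4] or [9].

3.2. *Dependence near a face.* Take $d=3$, let $\Lambda_\delta$ be uniform on $[1-\delta,1]$, and put

$$
D=\delta\,(\Lambda-\Lambda_\delta)\otimes(\Lambda-\Lambda_\delta)\otimes\Lambda|_{[1-s,1]},\qquad 0<\delta,s<1 .
$$

Then $\Pi+D$ is a copula, $\|D\|\le s^{3/2}$ and $v\le4s$. For fixed $\delta$, one has $\|\mu_{\{1,2\}}\|\asymp s$.

3.3. *Dependence near a hyperbolic layer.* Take $d\ge4$ and $I_\ell=(1-2^{-\ell},1-2^{-\ell-1}]$ for $\ell\ge0$. For a set $G$ of coordinates, let $\Lambda_s^G$ be uniform on the union of the boxes $\prod_{j\in G}I_{\ell_j}$ of *depth* $\sum\ell_j=s$. There are $\asymp s^{|G|-1}$ such boxes. With $G=\{4,\dots,d\}$, define

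$$
P_s=\Lambda\otimes\Lambda_s^{\{3\}},\qquad P'_s=\Lambda_s^{\{1,3\}},\qquad Q_s=\Lambda\otimes\Lambda_s^G,\qquad Q'_s=\Lambda_s^{\{2\}\cup G}.
$$

The first two are laws of $(u_1,u_3)$, and the last two are laws of $(u_2,u_4,\dots,u_d)$. For a large integer $L$ and $y=\lfloor\log_2L\rfloor$, put

$$
D=c\,2^{-L}L^{d-3}\sum_{L/3\le s\le2L/3}(P_s-P'_{s-y})\otimes(Q_{L-s+y}-Q'_{L-s}).
$$

All univariate margins of $D$ vanish. Expanding the product gives four families of boxes, disjoint within each family, in which a side $[0,1]$ is given the index $\ell_j=0$. Numbers and masses are shown up to constants.

| Family | Depth | Number of boxes | Mass per box |
|---|---|---|---|
| $P\otimes Q$ | $L+y$ | $L^{d-3}$ | $c\,2^{-L}L$ |
| $P\otimes Q'$ and $P'\otimes Q$ | $L$ | $L^{d-2}$ | $c\,2^{-L}$ |
| $P'\otimes Q'$ | $L-y$ | $L^{d-1}$ | $c\,2^{-L}/L$ |

The two negative families have density $O(c)$, so $\Pi+D$ is a copula for small $c$.

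The distribution function of the uniform law on the box with index $\ell$ is at most $\prod_j\mathbf 1(1-x_j\le2^{-\ell_j})$. For two boxes of the same depth $s$, these indicators have scalar product $2^{-s-|\ell-\ell'|_1/2}$. The squared $L^2$ norm of each family is therefore at most $K\times\text{number}\times\text{mass}^2\times2^{-\text{depth}}$. If $M$ denotes the common total mass of the families, then

$$
\|D\|^2\le K2^{-3L}L^{d-2},\qquad v\le4M,\qquad M\asymp2^{-L}L^{d-2}. \tag{3.1}
$$

Moreover, $\int(1-u_j)^{1/2}=O(1/L)$ under each of the four laws, except for $j=1$ under $P_s$ and $j=2$ under $Q_s$. In particular, $\int\mu_{\{1,2\}}\,dx=M\{1/4+o(1)\}$.

3.4. *An upper bound for the bivariate margins.* The last two examples are extremal. The proof uses the elementary fact that

$$
(\sup|f|)^{l+2}\le K\int f^2 \tag{3.2}
$$

for functions on $[0,1]^l$ with a given bound and Lipschitz constant.

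PROPOSITION 3.1. *In the global case, $\eta\le K\varepsilon^{2/3}$ if $d=3$, and $\eta\le K\varepsilon^{2/3}\{\log(e/\varepsilon)\}^{2(d-2)/3}$ if $d\ge4$.*

PROOF. For $d=3$, apply (3.2) to $s\mapsto\|D(\cdot,\cdot,s)\|$ and its permutations.

For $d\ge4$, put $\bar u_j=1-u_j$. By duality, $\|\mu_{\{1,2\}}\|$ is the supremum of $\int\psi\,dD$ over $\psi(u_1,u_2)=\int_{u_1}^1\int_{u_2}^1\varphi$ with $\|\varphi\|=1$. Such functions satisfy $|\psi|\le(\bar u_1+\bar u_2)/2$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<V\le1$, write $\ell=\log(e/V)$ and

$$
\chi_0=\chi(\bar u_3\cdots\bar u_d/V)\ \ge\ \chi_1=\chi(\bar u_2\cdots\bar u_d/V).
$$

Outside a set of volume $KV\ell^{d-2}$, both functions equal $1$. Their full mixed derivatives are bounded by $K/V$, and hence have $L^2$ norm at most $KV^{-1/2}\ell^{(d-2)/2}$. Since $\psi\chi_0$ and $\bar u_1\chi_1$ vanish on every face $u_j=1$, integration by parts gives

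$$
\Big|\int\psi\chi_0\,dD\Big|+\Big|\int\bar u_1\chi_1\,dD\Big|\le K\varepsilon V^{-1/2}\ell^{(d-2)/2}.
$$

Because $C$ is a positive measure and $\int\bar u_1\,dD=0$,

$$
\int\bar u_1(1-\chi_0)\,d(C+\Pi)\le\int\bar u_1(1-\chi_1)\,d(C+\Pi)=2\int\bar u_1(1-\chi_1)\,d\Pi-\int\bar u_1\chi_1\,dD .
$$

The same argument applies to $\bar u_2$. Thus $|\int\psi\,dD|\le K\{V\ell^{d-2}+\varepsilon V^{-1/2}\ell^{(d-2)/2}\}$. Now take $V=\varepsilon^{2/3}\{\log(e/\varepsilon)\}^{-(d-2)/3}$. □

Theorem 2.1 and Proposition 3.1 give the upper bounds in Theorem 2.2, on maximizing over $\varepsilon$.

**4. Gaussian approximation of Cramér–von Mises functionals.** Theorem 2.1 will follow from a local estimate. For $a\in\mathbb R^m$, let

$$
\mathcal Q=a+[0,1)^m,\qquad \varpi=\frac{1+\rho}{1+\rho+|a-\mathsf N(h)|}.
$$

PROPOSITION 4.1. *There is $K_0$, depending only on $d$, with the following property. For each $p\ge1$, if $\rho\le n^{1/12}$ and $\mathcal E$ is a lower set, then*

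$$
|\mathbf P_C(S_n\in\mathcal E\cap\mathcal Q)-\mathbf P\{\mathsf N(\mathbb G+h)\in\mathcal E\cap\mathcal Q\}|\le K_p(\eta+1/n)(1+\rho)^{K_0}\varpi^p .
$$

The proof combines Lindeberg's replacement method with Götze's symmetrization [11]. It also splits remainders into terms that each omit a block of observations, a device used in [15] as well. One may assume that $n$ is large.

4.1. *A von Mises expansion.* For a signed measure $P$ of mass one with margins $P_j$, put $F_j(x_j)=P(u_j<x_j)$ and

$$
\mathcal M_0(P)=P(u<x)-\prod_jF_j(x_j),\qquad \mathcal M_A(P)=\int\prod_{j\in A}\{\mathbf 1(u_j<x_j)-F_j(x_j)\}\,dP(u),
$$

$$
\Theta_A(P)=\int\mathcal M_A(P)^2\,dP_1\cdots dP_d .
$$

The integrands in (1.1) are constant on the cells of the grid of mesh $1/n$. Hence $S_n$ is exactly $n\Theta$ evaluated at the empirical measure.

The map $\Theta$ is a polynomial of degree at most $3d+2$ with a bounded kernel. Let $\vartheta_k(u_1,\dots,u_k)$ be its $k$th derivative at $C$ in the directions $\delta_{u_l}-C$. These kernels are bounded and canonical, meaning that they integrate to zero under $C$ in each argument.

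The derivative of $\mathcal M$ at $C$ in the direction $\delta_u-C$ is $X(u)$, where

$$
X_0=Y_0-D,\qquad X_A=Y_A-\mu_A-\sum_{j\in A}b_j\,\mu_{A\setminus\{j\}},
$$

and $\mu_{\{j\}}=0$. Thus $X-Y$ is additive in $u$, and its norm is at most $K\varepsilon$.

Let $g_{A,j}(s)$ be the integral of $\mu_A^2$ over the section $x_j=s$. The square root of the integral of $\mu_A^2$ with *two* coordinates fixed is Lipschitz in these coordinates. By (3.2) with $l=2$, that integral is at most $K\varepsilon$, and hence so is $g_{A,j}$.

Taylor's formula now reads

$$
S_n=\mathsf N(h+Z_n)+\Delta,\qquad Z_n=\frac1{\sqrt n}\sum_{i=1}^nX(U_i),\qquad \Delta=\sum_{k=1}^{3d+2}\Delta_k. \tag{4.1}
$$

Here $\Delta_k=\sum_{i_1,\dots,i_k}\psi_k(U_{i_1},\dots,U_{i_k})$, with canonical kernels

$$
\psi_{1,A}(u)=\sum_j\{g_{A,j}(u_j)-\|\mu_A\|^2\},\qquad \psi_2=\frac{\bar\vartheta}{2n},\qquad \psi_k=\frac{n^{1-k}\vartheta_k}{k!}\quad(k\ge3),
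$$

and $\bar\vartheta_A(u,u')=\vartheta_{2,A}(u,u')-2\langle X_A(u),X_A(u')\rangle$.

Each term of $\bar\vartheta_A$ contains an undifferentiated factor $\mu_A$. According as zero, one or two of the measures $P_j$ are differentiated, the term is bounded by $K\varepsilon$, by $K(\varepsilon+g_{A,j}^{1/2})$ evaluated at $u_j$ or $u_j'$, or by $K\varepsilon$. Consequently,

$$
\begin{gathered}
|\psi_1|\le K\varepsilon,\qquad \mathrm E|\psi_1(U_1)|\le K\varepsilon^2,\qquad |\bar\vartheta|\le K\sqrt\varepsilon,\\
\mathrm E|\bar\vartheta(U_1,U_2)|+\mathrm E|\bar\vartheta(U_1,U_1)|\le K\varepsilon .
\end{gathered}\tag{4.2}
$$

A *piece* of $\Delta_k$ is its restriction to $J_1\times\cdots\times J_k$, where the $J_l$ are cells of a partition of $\{1,\dots,n\}$. In an even moment of a piece, only terms in which every index is repeated survive. Counting these terms gives

$$
\|\text{piece}\|_p\le K_p\|\psi_k\|_\infty\prod_l|J_l|^{1/2}. \tag{4.3}
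$$

For $\Delta_1$, an index occurring $j\ge2$ times contributes at most $n\mathrm E|\psi_1|^j\le K\rho^2\varepsilon^{j-1}\le K(1+\rho)^j\varepsilon^{j/2}$. Every piece therefore has $L^p$ norm at most $K_p\sigma$, where

$$
\sigma=(1+\rho)\sqrt\varepsilon+n^{-1/2}.
$$

In particular, for all $C$,

$$
\|S_n-\mathsf N(h)\|_p+\|\mathsf N(\mathbb G+h)-\mathsf N(h)\|_p\le K_p(1+\rho). \tag{4.4}
$$

Finally, the covariance operator $\Sigma_C$ of $X(U_1)$ satisfies

$$
\|\Sigma_C-\Sigma\|_{\rm op}+\sum_A\big|\mathrm E\|X_A(U_1)\|^2-\mathrm E\|\mathbb G_A\|^2\big|\le K\eta. \tag{4.5}
$$

To see this, replace $X$ by $Y$ at a cost of $K\varepsilon$. The remaining kernel $\int Y_A(u)(x)\,Y_{A'}(u)(x')\,dD(u)$ is a bounded combination of margins of $D$, evaluated at points with coordinates $x_j$, $x'_j$ or $x_j\wedge x'_j$. In the Möbius case, all margins have norm at most $K\varepsilon$ by (2.1). In the global case, the only nonzero margins that occur are $D$ and the bivariate ones. The kernel and its diagonal thus have $L^2$ norm at most $K\eta$.

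4.2. *Small frequencies.* Suppose that $\rho\le n^{1/12}$, so that $\sigma\le Kn^{-1/8}$. Fix a smooth function $0\le w_0\le1$, equal to $1$ on $[0,1]^m$ and supported in $[-1,2]^m$. Set

$$
w(x)=w_0(x-a),\qquad f_t(x)=w(x)e^{it\cdot x},\qquad \kappa=\frac1{2(d+1)(d+2)}.
$$

In this subsection, $|t|\le n^{\kappa/2}$. The symbol $O_*(b)$ denotes a quantity bounded by

$$
K_p\,b\,(1+\rho)^{K_0}(1+|t|)^{-m-1}\varpi^p .
$$

Let each $\xi_i$ be either $X(U_i)$ or an independent copy of $\mathbb G$. A *hybrid* is a sum $Z=z+n^{-1/2}\sum c_i\xi_i$, where $z$ is deterministic, $\|z\|\le K$, $c_i\in[0,1]$, and at most four of the $c_i$ differ from $1$. A *weight of size* $\omega$ is a sum of boundedly many variables, each of which has $L^2$ norm at most $K\omega$ and does not involve some block of at least $cn$ indices.

If $W$ is such a weight and $f$ is $f_t$ or one of its partial derivatives of bounded order, then

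$$
\mathrm E[W f\{\mathsf N(h+Z)\}]=O_*(\omega). \tag{4.6}
$$

Indeed, $f$ is a sum of monomials in $t$ times functions $\tilde w(x)e^{it\cdot x}$, where $\tilde w$ is a derivative of $w$. Write $\tilde w$ as a Fourier integral in a variable $y$. For $|y|\le|t|/2$, condition on the variables outside the omitted block and apply Lemma A.1. For the other $y$, use the rapid decrease of the transform. This gives the bound $K\omega(1+|t|)^{-N}$ for every $N$.

On the other hand, $\mathsf N(h+Z)$ obeys the moment bound (4.4). The inequalities of Markov and Cauchy–Schwarz give a second bound $K\omega\varpi^{2p}$, up to a fixed power of $1+|t|$. The geometric mean of the two bounds is (4.6).

*Step 1: derivatives.* Put $F=f\circ\mathsf N$ and $\Psi_f(h)=\mathrm EF(h+\mathbb G)$. The derivative $F^{(k)}(h+Z)[y_1,\dots,y_k]$ is a sum of derivatives of $f$ multiplied by factors $\langle h_A+Z_A,y_{l,A}\rangle$ and $\langle y_{l,A},y_{l',A}\rangle$. Splitting $Z$ into $k+1$ block sums shows that these products are weights of size $(1+\rho)^k$ when the $y_l$ are bounded. This remains true when some $y_l$ are equal to a summand $\xi_i$. In either case, the expected derivative is $O_*(1)$.

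Now suppose that $\|z\|\le Kn^{-1/2}$, $k\le3$ and $\|y_l\|\le K$. Then

$$
\mathrm EF^{(k)}(h+Z)[y_1,\dots,y_k]=\Psi_f^{(k)}(h)[y_1,\dots,y_k]+O_*(n^{-1/2}+\eta). \tag{4.7}
$$

To prove this, first set $z=0$ and all $c_i=1$, at a cost of $O_*(n^{-1/2})$. Then replace the $X(U_i)$ one at a time by Gaussian vectors, using Taylor's formula with integral remainder. The linear terms vanish, and each cubic remainder is $O_*(n^{-3/2})$. In a quadratic term, $\xi_i$ enters through $\|\xi_{i,A}\|^2$ or through a product of two scalar products. By (4.5), the difference of the conditional expectations is a weight of size $\eta(1+\rho)^{k+2}$, so each quadratic term is $O_*(\eta/n)$.

As $\Psi_f$ is even, one also has

$$
\Psi_f^{(k)}(h)[y_1,\dots,y_k]=O_*(\rho),\qquad k=1,3. \tag{4.8}
$$

This is clear for $\rho\ge1$. For $\rho\le1$, integrate the next derivative along the segment from $0$ to $h$, taking $z=(s-1)h$ in (4.6).

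*Step 2: the quadratic part.* Carry out the replacement for $F$ itself, with one more Taylor term. Let $Z^{(i)}$ be the $i$th intermediate sum without its $i$th summand, and let $X=X(U)$ and $\mathbb G$ be independent of it. Then

$$
\mathrm EF(h+Z_n)=\Psi_f(h)+I_2+I_3+O_*(1/n), \tag{4.9}
$$

where

$$
I_2=\frac1{2n}\sum_i\mathrm E\{F''(h+Z^{(i)})[X,X]-F''(h+Z^{(i)})[\mathbb G,\mathbb G]\},\qquad
I_3=\frac1{6n^{3/2}}\sum_i\mathrm EF'''(h+Z^{(i)})[X,X,X].
$$

As in Step 1, $I_2=O_*(\eta)$. By (4.7) and (4.8), $I_3=O_*(\varepsilon+1/n+\eta/\sqrt n)$.

*Step 3: the remainder.* Expand $f_t(S_n)$ in powers of $\Delta$ up to a large fixed order $k_0$. The Taylor remainder vanishes unless the segment from $\mathsf N(h+Z_n)$ to $S_n$ meets the support of $w$. Its expectation is thus at most $K\{(1+|t|)\sigma\}^{k_0}\varpi^p$. This is $O_*(1/n)$ for large $k_0$, because $(1+|t|)\sigma\le Kn^{-1/10}$.

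Partition the indices into $(3d+2)k_0$ nearly equal cells. Any product of fewer than $k_0$ pieces omits a cell. By (4.6), the terms of order at least two contribute $O_*(\sigma^2)=O_*(\varepsilon+1/n)$. By (4.3), the linear terms in $\Delta_k$ with $k\ge4$ contribute $O_*(1/n)$.

For $k\le3$, consider a tuple $(i_1,\dots,i_k)$ in which exactly $j$ indices, say $1,\dots,j$, occur once. Since $\psi_k$ is canonical, $\nabla f_t\{\mathsf N(h+Z_n)\}$ may be replaced by its $j$-fold difference in the increments $X(U_l)/\sqrt n$, $l\le j$. Write this difference as an integral of the $j$th derivative, condition on the observations in the tuple, and apply (4.7). This gives

$$
\begin{aligned}
\mathrm E[\psi_k\cdot\nabla f_t\{\mathsf N(h+Z_n)\}]={}&n^{-j/2}\,\mathrm E\{\psi_k\cdot\Psi^{(j)}_{\nabla f_t}(h)[X(U_1),\dots,X(U_j)]\}\\
&+O_*\{n^{-j/2}(n^{-1/2}+\eta)\,\mathrm E|\psi_k|\}.
\end{aligned}\tag{4.10}
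$$

By (4.2), the sum over tuples is $O_*(\sqrt n\,\varepsilon^2)=O_*(\varepsilon)$ for $k=1$, and $O_*(\varepsilon)$ for $k=2$. For $k=3$, the tuples with $j=0$ give $O_*(1/n)$. Those with $j=1$ or $3$ give $O_*\{n^{-1/2}(\rho+n^{-1/2}+\eta)\}$, by (4.8). Altogether,

$$
\mathrm Ef_t(S_n)-\mathrm Ef_t\{\mathsf N(h+Z_n)\}=O_*(\varepsilon+1/n+\eta/\sqrt n). \tag{4.11}
$$

Together with (4.9), this shows that $\mathrm Ef_t(S_n)-\Psi_{f_t}(h)=O_*(\eta+1/n)$.

4.3. *Large frequencies.* Suppose that $n^{\kappa/2}/2\le|t|\le cn$, and choose a set $J$ of $l=\lfloor n^{1+\kappa/4}/|t|\rfloor$ indices. Let $\Delta'$ collect the terms of $\Delta$ with at least two positions in $J$. By (4.2) and (4.3),

$$
\|t\cdot\Delta'\|_p\le K|t|(l/n)(\sqrt\varepsilon+n^{-1/2})\le Kn^{-1/6}.
$$

Given the observations outside $J$, the variable $\Delta-\Delta'$ is a sum of functions of single observations in $J$.

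Expand $e^{it\cdot\Delta'}$ to order $k_0$, with remainder $O(n^{-k_0/6})$ in $L^1$, and split $J$ into $(3d+2)k_0$ nearly equal cells. Each product of pieces omits one of these cells. Conditionally on everything outside that cell, Lemma A.1 applies to $t\cdot(S_n-\Delta')$ with $s\asymp n^{\kappa/4}$. Hence, for every $N$, there is $c>0$ such that $|\mathrm Ee^{it\cdot S_n}|\le Kn^{-N}$ on this range.

Now write $w$ as a Fourier integral, and take a geometric mean with the bound $|\mathrm Ef_t(S_n)|\le K\varpi^{2p}$ that follows from (4.4). After decreasing $c$, this yields

$$
|\mathrm Ef_t(S_n)|\le Kn^{-m-1}\varpi^p,\qquad n^{\kappa/2}\le|t|\le cn. \tag{4.12}
$$

In the same way, (2.3) gives $|\Psi_{f_t}(h)|\le K(1+|t|)^{-N}\varpi^p$ for all $t$ and $N$.

PROOF OF PROPOSITION 4.1. Multiply the laws of $S_n$ and $\mathsf N(\mathbb G+h)$ by $w$. Apply Lemma A.2 with $T=cn$, using the estimates of Sections 4.2 and 4.3. □

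PROOF OF THEOREM 2.1. Note that $|\mathsf N(h)|\ge\rho^2/\sqrt m$. If $\rho>n^{1/12}$, then by (4.4) both probabilities are at most $K\rho^{-12}\le K/n$. Otherwise, cover $[0,q]^m$ by unit cubes. For each of them $\varpi\le K/(1+\rho)$, so Proposition 4.1 with $p=K_0+2$ gives the bound. If $\rho\le1$, take $p=m+1$ and sum over all $a\in\mathbb Z^m$. □

REMARK 4.1. The term $1/n$ cannot be improved. Under independence, a direct computation gives

$$
\mathrm EB_{A,n}=\Big(\frac{n^2-1}{6n^2}\Big)^{|A|}\{1+(-1)^{|A|}(n-1)^{1-|A|}\}.
$$

Thus $\mathrm EL_n$ exceeds its limit by $d(d-1)/(72n)+O(n^{-2})$. By Proposition 4.1, the distribution functions of $L_n$ and of its limit differ at $x$ by at most $K/\{n(1+x)^2\}$. Their Kolmogorov distance is therefore of exact order $1/n$.

**5. Local power functions and optimality of the rates.** From now on, $\mathcal E$ is as in Theorem 2.2, and constants may depend on it.

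5.1. *Curvature of the limiting power function.* The next result is a principal component expansion of the kind studied by Neuhaus [16] and Janssen [14]. It extends Proposition 6.1 of [9] to all monotone rules. Let $\mathbf e_A$ be the $A$th unit vector of $\mathbb R^m$, and let $\chi_2^2$ be a chi-square variable independent of $\mathbb G$. Define

$$
\mathcal K_A(\lambda)=\frac1{2\lambda}\,\mathbf P\{\mathsf N(\mathbb G)\in\mathcal E,\ \mathsf N(\mathbb G)+\lambda\chi_2^2\,\mathbf e_A\notin\mathcal E\}.
$$

Let $\mathcal K$ be the operator that multiplies the coordinate $h_{A\gamma}$ by $\mathcal K_A(\lambda_{A\gamma})$.

PROPOSITION 5.1. *The function $\Psi$ is smooth and even, and its derivatives are bounded on the unit ball. Furthermore,*

$$
\Psi(h)=1-\alpha-\langle h,\mathcal Kh\rangle+O(\|h\|^4),\qquad c\|h\|^2\le\langle h,\mathcal Kh\rangle\le K\|h\|^2 .
$$

PROOF. Invert (2.3) over the bounded set $\mathcal E$ and expand the exponential. The quadratic term is identified through

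$$
\frac{it}{1-2it\lambda}=\frac1{2\lambda}\Big(\frac1{1-2it\lambda}-1\Big).
$$

Next, let $f_A$ be the density of $\|\mathbb G_A\|^2$. It is bounded and continuous, and it is positive on $(0,\infty)$. Given the other components, the section of $\mathcal E$ is an interval with endpoints $0$ and $b$, where $b>0$ with positive probability. Then

$$
\mathcal K_A(\lambda)=\mathrm E\int_0^b\frac{e^{-(b-x)/(2\lambda)}}{2\lambda}\,f_A(x)\,dx .
$$

This function is bounded, continuous and positive, and it has a positive limit as $\lambda\to0$. □

5.2. *The leading error term.*

PROPOSITION 5.2. *Suppose that $\rho\le1$. Then*

$$
\mathbf P_C(S_n\in\mathcal E)-\Psi(h)=\frac12\int\Psi''(h)[Y,Y]\,dD+\frac1{6\sqrt n}\int\Psi'''(h)[Y,Y,Y]\,d\Pi+O(\varepsilon+v^2+1/n).
$$

*In the Möbius case with $v\le n^{-1/2}$, the remainder is $O(1/n)$.*

PROOF. By (4.12) and Lemma A.2, it suffices to prove the expansion for $\mathrm Ef_t(S_n)$ with $|t|\le n^{\kappa/2}$, with $\Psi_{f_t}$ in place of $\Psi$ and $O_*$ in place of $O$. Note that $\eta\le Kv$.

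Since $X-Y$ is additive and of norm at most $Kv$, every bilinear form $\mathcal B$ of norm one satisfies

$$
\mathrm E\mathcal B[X,X]-\mathrm E\mathcal B[\mathbb G,\mathbb G]=\int\mathcal B[Y,Y]\,dD+O(v^2).
$$

By (4.7), $I_2$ and $I_3$ therefore equal the two displayed terms, up to $O_*(v^2+1/n)$. The first claim now follows from (4.9) and (4.11).

In the Möbius case with $v\le n^{-1/2}$, it remains to improve (4.11) to $O_*(1/n)$. Here $\|\mu_A\|_\infty\le Kv$, so $\psi_k=O(n^{-(k+1)/2})$ for $k\le3$. All pieces have norm $O(n^{-1/2})$, and only the main terms in (4.10) need attention. Their sums over tuples are $O_*(n^{-1/2})$. At a cost of $O_*(1/n)$, one may replace $X$ by $Y$ and take expectations under $\Pi$.

An argument of $\psi_k$ that occurs once is then integrated against measures $d\nu=\langle y,Y(u)\rangle\,d\Pi(u)$, as one sees by approximating $Y$ with finite-dimensional projections. Such measures have zero univariate margins. For any measure $\nu$ with zero margins,

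$$
\Theta_A(C+\nu)=\Big\|\mu_A+\int X_A\,d\nu\Big\|^2 .
$$

Thus $\bar\vartheta$ and $\vartheta_3$ vanish on products of such measures, and so does the additive kernel $\psi_1$. This disposes of the tuples with distinct indices.

For tuples with exactly one pair of equal indices, put $\omega_u=\delta_u-\Pi$ and

$$
\Xi(\nu)=\int\Theta_A''(\Pi+\nu)[\omega_u,\omega_u]\,d\Pi(u),
$$

where $\nu$ has zero margins. The derivative of $\Xi$ at $0$ vanishes. To see this, note that $\mathcal M_A(\Pi)=0$. Hence $\Theta_A'''(\Pi)[\omega_u,\omega_u,\nu]$ is a combination of the terms

$$
\int\mathcal M_A'[\nu]\,\mathcal M_A''[\omega_u,\omega_u]\,dx,\qquad
\int\mathcal M_A'[\omega_u]\,\mathcal M_A''[\omega_u,\nu]\,dx,\qquad
\int\mathcal M_A'[\nu]\,\mathcal M_A'[\omega_u]\,d(\delta_{u_j}-\Lambda)(x_j)\,dx_{-j}.
$$

Both $\mathcal M_A'[\omega_u]$ and $\mathcal M_A''[\omega_u,\omega_u]$ are multiples of $Y_A(u)$, while

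$$
\mathcal M_A''[\omega_u,\nu]=-\sum_{j\in A}b_j(u)\int Y_{A\setminus\{j\}}\,d\nu .
$$

As $|A|>1$, each resulting term depends on some $u_l$ only through a single factor $b_l(u)$. It therefore integrates to zero.

This settles the case $k=3$, where the kernel may be evaluated at $\Pi$ rather than at $C$, at a cost of $O_*(1/n)$. For $k=2$,

$$
\int\bar\vartheta_A(u,u)\,d\Pi=\Xi(D)+\Theta_A''(C)[D,D]-2\int\|X_A\|^2d\Pi=O(v^2),
$$

because $\Xi(0)=2\int\|Y_A\|^2d\Pi$ and $Y$ is orthogonal to $X-Y$. □

5.3. *Proof of the lower bounds in Theorem 2.2.* For $\rho\le1$, Proposition 5.1 gives

$$
\Psi''(h)=-2\mathcal K+O(\rho^2),\qquad \Psi'''(h)=\Psi^{(4)}(0)[h,\cdot,\cdot,\cdot]+O(\rho^3).
$$

*The Möbius case.* Use the copulas of Section 3.1 with $|\theta|\le n^{-1/2}$. Let $\sum'$ denote summation over the pairs $(A,\gamma)$ with $A\supset\{1,2\}$ and $\gamma_1=\gamma_2=k$. By (2.2),

$$
\int\langle Y,\mathcal KY\rangle\,dD=\frac\theta4{\sum}'\mathcal K_A(\lambda_{A\gamma})\lambda_{A\gamma}\asymp\theta k^{-4}.
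$$

The vector $\mu$ has a single nonzero coordinate, of size $O(|\theta|k^{-2})$. Let $Y_*$ be the corresponding coordinate of $Y$, which is a multiple of $k^{-2}\cos(2\pi ku_1)\cos(2\pi ku_2)$. By (2.3),

$$
\Psi^{(4)}(0)[\mu,Y,Y,Y]=\theta k^{-2}\,Y_*\sum c_{A\gamma}Y_{A\gamma}^2
$$

with uniformly bounded coefficients. Only the terms in $\sum'$ survive integration under $\Pi$, so the integral is $O(|\theta|k^{-8})$. For a large fixed $k$, there is thus $\Gamma>0$ such that

$$
\mathbf P_C(S_n\in\mathcal E)-\Psi(h)=-\Gamma\theta+O(n|\theta|^3+1/n). \tag{5.1}
$$

It suffices to take $\theta=\delta/\sqrt n$ with $\delta$ small.

*The global case with $d\ge3$.* For $\rho\le1$, Proposition 5.2 gives

$$
\mathbf P_C(B_n\in\mathcal E)-\Psi(h)=-\int\langle Y_0,\mathcal KY_0\rangle\,dD+O(\rho^2v+v^2+n^{-1/2}). \tag{5.2}
$$

Write $Y_0(u)=\mathbf 1(u<\cdot)-\sum_ja_j+(d-1)\Pi$, where $a_j=\mathbf 1(u_j<x_j)\prod_{l\ne j}x_l$. Note that $\int a_j\,d\Lambda(u_j)=\Pi$ and $\|a_j\|\le(1-u_j)^{1/2}$.

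In Sections 3.2 and 3.3, $\|\mathbf 1(u<\cdot)\|$ tends to zero uniformly on the support of $D$ as $s\to0$ or $L\to\infty$. Functions of a single coordinate have integral zero under $D$. Therefore

$$
\int\langle Y_0,\mathcal KY_0\rangle\,dD=2\sum_{j<l}\int\langle a_j,\mathcal Ka_l\rangle\,dD+o(v).
$$

When $d=3$, the right-hand side is $2\delta s\{\langle\Pi,\mathcal K\Pi\rangle+O(\sqrt\delta)\}+o(s)$, and $\langle\Pi,\mathcal K\Pi\rangle>0$. Fix a small $\delta$, and then take $s=c\,n^{-1/3}$ with $c$ small. The term $\rho^2v$ is absorbed, and (5.2) is of order $n^{-1/3}$.

When $d\ge4$, pairs of coordinates belonging to the same factor of $D$ contribute zero. By the observation following (3.1), the pair $\{1,2\}$ dominates the others, and the right-hand side is $2M\{\langle\Pi,\mathcal K\Pi\rangle+o(1)\}$. Let $L$ be the least large integer with $2^{-3L}L^{d-2}\le\delta^2/n$. By (3.1), $\rho\le K\delta$ and $M\asymp\delta^{2/3}r_n$. For small $\delta$, (5.2) is thus of order $r_n$. □

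**6. Asymptotic efficiency results.** In [9], efficiency is defined by letting $n\to\infty$ first and the local parameter tend to zero afterwards. The two limits can now be taken together. Let $\beta_n(C)=\mathbf P_C(S_n\notin\mathcal E)$.

PROPOSITION 6.1. *Uniformly in $n$ and in $C\ne\Pi$,*

$$
\frac{\beta_n(C)-\alpha}{n\langle\mu,\mathcal K\mu\rangle}=1+O\Big(n\varepsilon^2+\frac{\eta+1/n}{n\varepsilon^2}\Big).
$$

*In the Möbius case, the ratio tends to $1$ whenever $n^{-1}\ll\varepsilon\ll n^{-1/2}$, and neither end of this range can be relaxed.*

PROOF. The estimate follows from Theorem 2.1 and Proposition 5.1. If $\varepsilon$ is a large multiple of $n^{-1/2}$, the denominator exceeds $2$, while the numerator is at most $1$. If $\theta$ is a large multiple of $1/n$ in (5.1), the ratio stays bounded away from $1$. □

The local efficiency of one test with respect to another is thus the ratio of their quadratic forms $\langle\mu,\mathcal K\mu\rangle$. Three comments conclude the paper.

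(a) The formula covers the two tests left out of the efficiency comparison in [9]. For $T_n$, it applies with the region given by Fisher's rule. For $B_n$, $\mathcal K_0(\lambda)$ is the density of $\|\mathbb G_0\|^2+\lambda\chi_2^2$ at the critical value. The eigenvalues $\lambda_{0\gamma}$ must still be found numerically when $d>2$.

(b) By Proposition 5.1, the relative efficiency of any two Möbius tests is bounded away from $0$ and $\infty$ over all alternatives. By (2.1), no Möbius test can be arbitrarily less efficient than $B_n$. The reverse fails for $d\ge3$. In Section 3.2 with $n^{-1/2}\ll s\ll n^{-1/3}$, every Möbius test has power tending to $1$, while the power of $B_n$ tends to $\alpha$. Section 3.3 provides such sequences for $d\ge4$.

(c) The constants depend on the dimension and have not been made explicit. The results therefore do not cover dimensions that grow with $n$.

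## APPENDIX: AUXILIARY RESULTS

The first lemma supplies the decay of characteristic functions used in Section 4.

LEMMA A.1. *Suppose that $\rho\le n^{1/12}$. Let $\xi_1,\dots,\xi_l$ be independent, each equal to $X(U_j)$ or to a copy of $\mathbb G$. Let $\ell_j$ be any real function of $U_j$ in the first case and of $\xi_j$ in the second. For every $N$, there are $c_N,K_N>0$ such that, if $|t|\le c_Nn$ and $s=l|t|/n\le n^\kappa$, then*

$$
\Big|\mathrm E\exp\Big\{it\cdot\mathsf N\Big(n^{-1/2}\sum_j\xi_j\Big)+i\sum_j\ell_j\Big\}\Big|\le K_N(1+s)^{-N}.
$$

PROOF. One may assume that $s$, and hence $n$, is large. After conditioning on at most half of the variables, one may also assume that all have the law of one vector $\xi$, with covariance $\Sigma_\xi$. Write $\tau=|t|/n$ and $t\cdot\mathsf N(z)=|t|\langle\mathcal Tz,z\rangle$. Choose $A$ with $|t_A|\ge|t|/\sqrt m$.

*A Cramér condition.* Fix linearly independent polynomials $e_1,\dots,e_{4N+1}$ in $\mathcal H_A$. The functions $p_k(u)=\langle Y(u),\Sigma e_k\rangle$ are polynomials. They are centered under $\Pi$, and they are linearly independent because $\Sigma$ is injective. Let $V$ have components $\langle\xi,\mathcal T\Sigma_\xi e_k\rangle$. There is $b>0$ such that

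$$
|\mathrm Ee^{iz\cdot V}|\le(1+|z|^2)^{-b},\qquad |z|\le n^\kappa. \tag{A.1}
$$

This is clear if $\xi$ is Gaussian. Otherwise, (4.5) shows that $V=(t_A/|t|)\,p(U)+O(\eta)$ uniformly. By (3.2),

$$
\eta\le K\|D\|_\infty\le K\varepsilon^{2/(d+2)}\le Kn^{-(d+1)\kappa}.
$$

Integration by parts then shows that $\mathrm Ee^{iz\cdot V}$ differs from $\int e^{i(t_A/|t|)z\cdot p}\,d\Pi$ by at most $K(1+|z|)^d\|D\|_\infty\le Kn^{-\kappa}$.

The van der Corput estimate for polynomials [5] states that $|\int_{[0,1]^d}e^{iP}|\le K_{d,k}\|P\|^{-1/k}$ when $P$ has degree at most $k$, where $\|P\|$ is the sum of the moduli of its nonconstant coefficients. This gives (A.1) for large $|z|$. On compact sets not containing $0$, the integral has modulus bounded away from $1$. Near $0$, use the fact that $V$ is bounded and that its covariance is bounded below.

*Symmetrization.* Let $J$ consist of $l'=\lfloor c_0/\tau\rfloor\le l/2$ indices, where $c_0$ is small. Put $W=\sum_{j\in J}(\xi_j-\xi'_j)$, where primes denote independent copies. Let $\varphi$ be the expectation to be bounded. The Cauchy–Schwarz inequality, applied to the variables outside $J$, gives

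$$
|\varphi|^2\le\mathrm E\big|\mathrm E_\xi\,e^{2i\tau\langle\mathcal TW,\xi\rangle}\big|^{l/2}.
$$

The variable $2\tau\langle\mathcal TW,\xi\rangle$ is, given $W$, either Gaussian or centered and bounded by $Kc_0\le1/2$. The inner modulus is therefore at most $\exp(-c\tau^2\langle\mathcal TW,\Sigma_\xi\mathcal TW\rangle)$. Moreover, $\langle y,\Sigma_\xi y\rangle\ge c\sum_k\langle y,\Sigma_\xi e_k\rangle^2$ for all $y$. With $\zeta$ standard normal in $\mathbb R^{4N+1}$, it follows that

$$
|\varphi|^2\le\mathrm E\exp\Big\{-c\tau^2l\,\Big|\sum_{j\in J}(V_j-V_j')\Big|^2\Big\}
=\mathrm E_\zeta\big|\mathrm E_V\,e^{i\sqrt{2cl}\,\tau\,\zeta\cdot V}\big|^{2l'}.
$$

As $\tau\sqrt l=\sqrt{\tau s}\le n^{\kappa/2}$, (A.1) applies outside an event of probability $O(s^{-2N})$. If $c_N$ is small, then $bl'\ge N$. Bernoulli's inequality and the bound $\tau^2ll'\ge cs$ now give

$$
|\varphi|^2\le\mathrm E(1+cs|\zeta|^2)^{-2N}+Ks^{-2N}\le Ks^{-2N},
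$$

because $\mathrm E|\zeta|^{-4N}<\infty$. □

The second lemma is a smoothing inequality of Esseen type.

LEMMA A.2. *Let $\nu$ be a finite measure and $\nu'$ a finite signed measure, both supported in $a+[-1,2]^m$. For $T\ge1$, put $I=\int_{|t|\le T}|\hat\nu-\hat\nu'|\,dt$ and $I'=\int|\hat\nu'|\,dt$. Then every lower set $\mathcal E$ satisfies*

$$
|(\nu-\nu')(\mathcal E\cap\mathcal Q)|\le K(I+I'/T).
$$

PROOF. Let $\chi$ be a Schwartz probability density with $\chi(0)>0$, whose Fourier transform is supported in the unit ball. Put $\chi_T(x)=T^m\chi(Tx)$. Then $|(\nu-\nu')*\chi_T|\le I$, and the density of $\nu'$ is bounded by $I'$. Hence $\nu*\chi_T\le I+I'$. By positivity, every cube of side $1/T$ has $\nu$-mass at most $K(I+I')T^{-m}$.

For $r\le1$, the $r$-neighborhood of the boundary of $\mathcal E\cap\mathcal Q$ has volume at most $Kr$, as one sees by integrating along lines parallel to $(1,\dots,1)$. For every $r>0$, its mass under $\nu$ or $|\nu'|$ is therefore at most $K(I+I')(r+1/T)$. Convolution with $\chi_T$ thus changes the two masses of $\mathcal E\cap\mathcal Q$ by at most $K(I+I')/T$. After convolution, these masses differ by at most $I$. □

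## REFERENCES

[1] Baringhaus, L. and Grübel, R. (2026). Efficiency of pattern-based independence test. arXiv:2605.12296.

[2] Bentkus, V. and Götze, F. (1999). Optimal bounds in non-Gaussian limit theorems for $U$-statistics. *Ann. Probab.* **27** 454–521.

[3] Blum, J. R., Kiefer, J. and Rosenblatt, M. (1961). Distribution free tests of independence based on the sample distribution function. *Ann. Math. Statist.* **32** 485–498.

[4] Bücher, A., Segers, J. and Volgushev, S. (2014). When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. *Ann. Statist.* **42** 1598–1634.

[5] Carbery, A., Christ, M. and Wright, J. (1999). Multidimensional van der Corput and sublevel set estimates. *J. Amer. Math. Soc.* **12** 981–1015.

[6] Cotterill, D. S. and Csörgő, M. (1985). On the limiting distribution of and critical values for the Hoeffding, Blum, Kiefer, Rosenblatt independence criterion. *Statist. Decisions* **3** 1–48.

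[7] Deheuvels, P. (1981). An asymptotic decomposition for multivariate distribution-free tests of independence. *J. Multivariate Anal.* **11** 102–113.

[8] Ermakov, M. (2018). On consistency of nonparametric tests. arXiv:1807.09076.

[9] Genest, C., Quessy, J.-F. and Rémillard, B. (2007). Asymptotic local efficiency of Cramér–von Mises tests for multivariate independence. *Ann. Statist.* **35** 166–191.

[10] Genest, C. and Rémillard, B. (2004). Tests of independence and randomness based on the empirical copula process. *Test* **13** 335–369.

[11] Götze, F. (1979). Asymptotic expansions for bivariate von Mises functionals. *Z. Wahrsch. Verw. Gebiete* **50** 333–355.

[12] Götze, F. (1984). Expansions for von Mises functionals. *Z. Wahrsch. Verw. Gebiete* **65** 599–625.

[13] Hoeffding, W. (1948). A non-parametric test of independence. *Ann. Math. Statist.* **19** 546–557.

[14] Janssen, A. (1995). Principal component decomposition of non-parametric tests. *Probab. Theory Related Fields* **101** 193–209.

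[15] Liu, C., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Berry–Esseen bounds for degenerate $U$-statistics. arXiv:2612.30656.

[16] Neuhaus, G. (1976). Asymptotic power properties of the Cramér–von Mises test under contiguous alternatives. *J. Multivariate Anal.* **6** 95–110.
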